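\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{proposition}{Proposition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Col}{\mathcal{C}}
\newcommand{\chordalmke}{\textup{\textsc{Chordal}}-ke}
\newcommand{\WdcS}{\textsc{Weighted $d$-colorable Subgraph}}
\newcommand{\WIS}{\textsc{Weighted Independent Set}}

\title{A short proof of subexponential tractability\\ on almost chordal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tree decomposition is $k$-almost chordal if each bag contains at most $k$ pairs of nonadjacent vertices. Fomin and Golovach proved that, given such a decomposition, an induced $d$-colorable subgraph of maximum weight can be found in time $2^{\Oh(\sqrt{k}\cdot d\log d)}\cdot n^{\Oh(d)}$. Using the \textsc{Minimum Fill-in} algorithm of Fomin and Villanger, they deduced the bound $2^{\Oh(\sqrt{k}(\log k+d\log d))}\cdot n^{\Oh(d)}$ for graphs of fill-in at most $k$.

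We give elementary proofs of both statements. The first follows from one degree count and one recurrence. For the second, a greedy vertex ordering and minimum cuts replace the fill-in algorithm. In both cases the running time improves to $2^{\Oh(\sqrt{kd\log(d+1)})}\cdot n^{\Oh(d)}$, and it is enough that a $k$-almost chordal tree decomposition exists. In particular, \WIS{} is solvable in time $2^{\Oh(\sqrt{k})}\cdot n^{\Oh(1)}$ on graphs of fill-in at most $k$, with no triangulation given.
\end{abstract}

\section{Introduction}\label{sec:intro}

An independent set meets a clique in at most one vertex, and a chordal graph can be assembled from cliques along a tree. For this reason problems such as \textsc{Independent Set} are easy on chordal graphs~\cite{Gavril72}. How much of this survives when a few edges are missing? In the notation of Cai~\cite{Cai03}, $\chordalmke$ consists of the graphs obtained from chordal graphs by removing at most $k$ edges; these are the graphs of \emph{fill-in} at most $k$. Fomin and Golovach~\cite{FG} showed that for many problems the price of the missing edges is only subexponential in $k$.

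Their main theorem concerns \WdcS, the problem of finding an induced $d$-colorable subgraph of maximum weight. It comes in two forms.\footnote{We use the numbering of the February 2020 arXiv version of~\cite{FG}. For $d=1$, the factor $\log d$ is read as~$1$.}
\begin{itemize}
\item[(A)] \cite[Theorem~1]{FG}. Given a nice tree decomposition with $n^{\Oh(1)}$ bags, each containing at most $k$ nonadjacent pairs, the problem is solvable in time $2^{\Oh(\sqrt{k}\cdot d\log d)}\cdot n^{\Oh(d)}$.
\item[(B)] \cite[Corollary~1]{FG}. On $\chordalmke$ it is solvable in time $2^{\Oh(\sqrt{k}(\log k+d\log d))}\cdot n^{\Oh(d)}$, and within the bound of (A) if the missing edges are given.
\end{itemize}
We prove both with running time $2^{\Oh(\sqrt{kd\log(d+1)})}\cdot n^{\Oh(d)}$. Since $\log_2(d+1)\le d$, this implies the bounds above.

\medskip\noindent\emph{When the decomposition is given.}
The proof of (A) in~\cite{FG} counts the $d$-colorable subsets of a bag using the degeneracy of its complement. It bounds their size by Tur\'an's theorem in order to count their colorings, and then analyzes the four node types of a nice decomposition. We count the partial colorings of a bag directly, by setting aside the few vertices that have many nonneighbors. The standard recurrence over an arbitrary tree decomposition then finishes the proof (Theorem~\ref{thm:given}).

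\medskip\noindent\emph{When only the graph is given.}
Most of the work behind (B) lies in the algorithm of Fomin and Villanger~\cite{FV}, which supplies the decomposition. That algorithm combines a kernel, a branching procedure, an enumeration of potential maximal cliques, and dynamic programming over minimal triangulations. We need none of these. Our recurrence only requires bags with few partial colorings, and the logarithm of the number of partial colorings behaves like the size of a set. So we run the textbook approximation algorithm for treewidth with this quantity in place of size (Theorem~\ref{thm:main}). Two observations reduce its separator step to minimum cuts. First, every possible bag is covered, apart from a few vertices, by one of $n$ sets that can be found greedily. Second, the partition of the boundary that has to be guessed is encoded by a single independent set.

\medskip\noindent\textbf{Previous work.}
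The decompositions in (A) have bags of independence number $\alpha=\Oh(\sqrt{k})$. They are thus related to the tree-independence number of Yolov~\cite{Yolov} and of Dallard, Milani\v{c} and \v{S}torgel~\cite{DMS}. The general algorithms for this parameter do not give (A) or (B): they take time $n^{\Oh(\alpha)}$ for dynamic programming, and time $2^{\Oh(\alpha^2)}n^{\Oh(\alpha)}$ to find a decomposition~\cite{DFGKM}.

The work closest to our proof of (B) is that of Jacob, Panolan, Raman and Sahlot~\cite{JPRS}. For graphs that become chordal after deleting $k$ \emph{vertices}, they avoid computing the deletion set by building a decomposition whose bags consist of four cliques and $\Oh(k)$ further vertices. This takes time $2^{\Oh(k)}\cdot n^{\Oh(1)}$.

Several of our ingredients are known. Splitting a set according to the number of nonneighbors is used in~\cite[Section~4]{FV}. The recurrence of Lemma~\ref{lem:dp} is classical~\cite{BB}. Lemmas~\ref{lem:balanced} and~\ref{lem:decomposition} follow the scheme of Robertson and Seymour~\cite{RS}, which is adapted to other measures of bags in~\cite{Yolov,JPRS,DFGKM}. In particular, Yolov works with abstract well-behaved measures, Dallard et al.~\cite{DFGKM} guess independent sets on the two sides of a separation, and Becker and Geiger~\cite{BG} measure a bag by the logarithm of its number of states. The ordering in Lemma~\ref{lem:containers} is an analogue of the degeneracy ordering~\cite{MB}, and covering unknown sets by computable ones is the idea of containers, as in~\cite{ACPRS,CEL}. What we add is the choice of measure and the two observations above (Lemmas~\ref{lem:containers} and~\ref{lem:separator}).

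\medskip\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prelim} fixes notation. We prove (A) in Section~\ref{sec:given} and (B) in Section~\ref{sec:finding}. Section~\ref{sec:concl} lists some remaining questions.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Graphs.}
Throughout, $G$ is a simple graph with $n\ge2$ vertices, $k$ and $d$ are positive integers, and logarithms are binary. The case $k=0$ is included in $k=1$, and we assume $d\le n$ because every graph is $n$-colorable. For $X\subseteq V(G)$, the set $N[X]$ consists of the vertices of $X$ and their neighbors, and $N(X)=N[X]\setminus X$. Two sets are \emph{anticomplete} if they are disjoint and no edge joins them. We identify components with their vertex sets. Adding or comparing two weights counts as one step.

\begin{proposition}[\cite{FF}]\label{prop:cut}
Given a graph and vertex sets $P$ and $Q$, one can find in polynomial time a smallest set of vertices meeting every path from $P$ to $Q$. The set may intersect $P\cup Q$.
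\end{proposition}

\noindent\textbf{Tree decompositions.}
A \emph{tree decomposition} of $G$ assigns a \emph{bag} $X_t\subseteq V(G)$ to each node $t$ of a tree, so that every edge lies inside a bag and the nodes whose bags contain any given vertex form a nonempty subtree. Our trees are rooted. Let $V_t$ be the union of the bags of $t$ and its descendants. Let $Y_t$ be the intersection of $X_t$ with the bag of its parent, with $Y_r=\emptyset$ for the root $r$. Then $U_t=V_t\setminus Y_t$ is the set of vertices that occur only in bags at or below $t$. This gives the following.

\begin{observation}\label{obs:td}
For every node $t$, we have $N(U_t)\subseteq Y_t$, and $V_t$ is the disjoint union of $X_t$ and the sets $U_s$ over the children $s$ of $t$.
\end{observation}

\begin{proposition}[\cite{Buneman,Gavril74}]\label{prop:cliquetree}
Every chordal graph has a tree decomposition whose bags are cliques.
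\end{proposition}

The two propositions are the only outside results on which our algorithms rely, and neither is needed in Section~\ref{sec:given}.

\section{A subexponential algorithm for induced $d$-colorable subgraphs}\label{sec:given}

\begin{definition}
A vertex set is a \emph{$k$-almost clique} if it contains at most $k$ pairs of nonadjacent vertices. Following~\cite{FG}, a tree decomposition is \emph{$k$-almost chordal} if all its bags are $k$-almost cliques.
\end{definition}

A \emph{partial coloring} of $X\subseteq V(G)$ is a map $c\colon X\to\{0,1,\dots,d\}$ such that each of the sets $c^{-1}(1),\dots,c^{-1}(d)$ is independent. The value $0$ means that the vertex is not selected. Let $\Col(X)$ be the set of partial colorings of $X$, and put
\[
\mu(X)=\log|\Col(X)|,\qquad q=\log(d+1).
\]

\begin{observation}\label{obs:mu}
Let $X,X'\subseteq V(G)$.
\begin{itemize}
\item[(i)] $\mu(X)\le q|X|$, and $\mu(X)\le\mu(X')$ if $X\subseteq X'$.
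\item[(ii)] $\mu(X\cup X')\le\mu(X)+\mu(X')$, with equality if $X$ and $X'$ are anticomplete.
\item[(iii)] Given an integer $m\ge0$, in time $2^m\cdot n^{\Oh(1)}$ one can test whether $\mu(X)\le m$ and, if so, list $\Col(X)$.
\end{itemize}
\end{observation}

\begin{proof}
There are $(d+1)^{|X|}$ maps on $X$. Partial colorings can be extended by zeros, restricted to subsets, and combined freely on anticomplete sets. This gives (i) and (ii). For (iii), add the vertices of $X$ one at a time, maintaining the list of partial colorings, and stop if its length exceeds $2^m$. This is correct by (i).
\end{proof}

We fix the two numbers
\begin{equation}\label{eq:lambda}
\tau=\sqrt{kq/d},\qquad
\lambda=\Big\lceil \frac{2kq}{\tau}+d\tau+d\log(n+1)\Big\rceil
=\big\lceil 3\sqrt{kdq}+d\log(n+1)\big\rceil .
\end{equation}
The running time we aim for is $2^{\Oh(\lambda)}$. This absorbs polynomial factors, as $n\le2^\lambda$. Note also that $q\le d\le\lambda$.

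A vertex of a $k$-almost clique $X$ is \emph{heavy} if it is nonadjacent to more than $\tau$ other vertices of $X$, and \emph{light} otherwise. Each nonadjacent pair has two ends, so $X$ has at most $2k/\tau$ heavy vertices.

\begin{lemma}\label{lem:count}
If $X$ is a $k$-almost clique, then $\mu(X)\le\lambda$.
\end{lemma}

\begin{proof}
A nonempty independent set of light vertices consists of one light vertex and some of its at most $\tau$ nonneighbors in $X$. So for each of the $d$ colors there are at most $1+n2^\tau\le(n+1)2^\tau$ ways to choose the light vertices of that color. Each heavy vertex takes one of $d+1$ values. Hence
\[
|\Col(X)|\le(d+1)^{2k/\tau}\big((n+1)2^{\tau}\big)^d\le2^\lambda.\qedhere
\]
\end{proof}

We apply this bound to the following problem.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\WdcS\\[3pt]
\begin{tabular}{@{}lp{0.84\textwidth}@{}}
\emph{Input:}& A graph $G$ and weights $w\colon V(G)\to\mathbb{R}$.\\
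\emph{Task:}& Among all sets $F\subseteq V(G)$ with $G[F]$ $d$-colorable, find one maximizing $\sum_{v\in F}w(v)$.
\end{tabular}
\end{minipage}}
\end{center}
Equivalently, we maximize $w(c)=\sum_{v\colon c(v)\ne0}w(v)$ over $c\in\Col(V(G))$.

\begin{lemma}\label{lem:dp}
Given a tree decomposition of $G$ with $n^{\Oh(1)}$ bags, all satisfying $\mu(X_t)\le m$, one can solve \WdcS{} in time $2^{\Oh(m)}\cdot n^{\Oh(1)}$.
\end{lemma}

\begin{proof}
For $a\in\Col(Y_t)$, let $f_t(a)$ be the maximum of $w(c|_{U_t})$ over all $c\in\Col(V_t)$ extending $a$. The optimum is the only value of $f_r$.

By Observation~\ref{obs:td}, the sets $U_s$ of the children of $t$ partition $V_t\setminus X_t$, and $N(U_s)\subseteq Y_s\subseteq X_t$. Thus choosing a partial coloring of $V_t$ amounts to choosing $b\in\Col(X_t)$ and then, independently for each child $s$, an extension of $b|_{Y_s}$ to $V_s$. Therefore
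\[
f_t(a)=\max_{b\in\Col(X_t),\ b|_{Y_t}=a}
\Big(w(b|_{X_t\setminus Y_t})+\sum_{s\text{ child of }t}f_s(b|_{Y_s})\Big).
\]
Each table has at most $2^m$ entries and can be listed by Observation~\ref{obs:mu}. We evaluate the formula from the leaves upward and recover an optimal coloring from the maximizers.
\end{proof}

Lemmas~\ref{lem:count} and~\ref{lem:dp}, with $m=\lambda$, prove statement (A) in the following form.

\begin{theorem}\label{thm:given}
Given a $k$-almost chordal tree decomposition of $G$ with $n^{\Oh(1)}$ bags, one can solve \WdcS{} in time $2^{\Oh(\sqrt{kd\log(d+1)})}\cdot n^{\Oh(d)}$.
\end{theorem}

\section{Finding a decomposition}\label{sec:finding}

In this section we assume that $G$ has a $k$-almost chordal tree decomposition. The symbols $X_t$, $V_t$ and $U_t$ refer to it, but the algorithm does not know it. We construct another decomposition, whose bags satisfy $\mu\le15\lambda$. The first step is to cover the unknown bags.

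\begin{lemma}\label{lem:containers}
In polynomial time one can find $k$-almost cliques $K_1,\dots,K_n$ such that every $k$-almost clique $X$ satisfies $|X\setminus K_i|\le\lambda/q$ for some $i$.
\end{lemma}

\begin{proof}
Every nonempty $R\subseteq V(G)$ contains a vertex $v$ for which $N[v]\cap R$ is a $k$-almost clique. Indeed, take a deepest node $t$ such that $U_t$ meets $R$, and let $v\in U_t\cap R$. By Observation~\ref{obs:td} and the choice of $t$, we have $N[v]\cap R\subseteq V_t\cap R\subseteq X_t$.

Start with $R=V(G)$. For $i=1,\dots,n$, find such a vertex $v_i$ by trying all vertices of $R$, set $K_i=N[v_i]\cap R$, and delete $v_i$ from $R$.

Now let $X$ be a $k$-almost clique, and let $v_i$ be its first light vertex in this order. A vertex of $X\setminus K_i$ either precedes $v_i$, and so is heavy, or is a nonneighbor of $v_i$. Hence $|X\setminus K_i|\le2k/\tau+\tau$. If $X$ has no light vertex, the same bound holds for every $i$. Finally, $2k/\tau+\tau\le\lambda/q$ by \eqref{eq:lambda} and $q\le d$.
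\end{proof}

Next, the usual balanced separator argument works with $\mu$ in place of cardinality.

\begin{lemma}\label{lem:balanced}
For every $W\subseteq V(G)$ there is a partition of $V(G)$ into possibly empty sets $A,X,B$ such that $X$ is a $k$-almost clique, $A$ and $B$ are anticomplete, and both $\mu(W\cap A)$ and $\mu(W\cap B)$ are at most $\frac23\mu(W)$.
\end{lemma}

\begin{proof}
Put $m=\mu(W)$. Let $t$ be a deepest node with $\mu(W\cap U_t)\ge m/3$; the root satisfies this inequality. Starting from $A=\emptyset$, add to $A$ the sets $U_s$ of the children of $t$, one at a time, until $\mu(W\cap A)\ge m/3$ or no child is left. Each step increases $\mu(W\cap A)$ by less than $m/3$, so in the end $\mu(W\cap A)\le2m/3$. Put $X=X_t$ and $B=V(G)\setminus(A\cup X)$. By Observation~\ref{obs:td}, $B$ is anticomplete to $A$.

If $\mu(W\cap A)\ge m/3$, then Observation~\ref{obs:mu} gives $\mu(W\cap B)\le m-\mu(W\cap A)\le2m/3$. Otherwise all children were used. Then $B=V(G)\setminus V_t$ is anticomplete to $U_t$, and so $\mu(W\cap B)\le m-\mu(W\cap U_t)\le2m/3$.
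\end{proof}

The set $W$ may be large, so we cannot try all its bipartitions. It is enough to try those defined by the neighborhood of an independent set.

\begin{lemma}\label{lem:separator}
Given $W\subseteq V(G)$ with $\mu(W)\le12\lambda$, in time $2^{\Oh(\lambda)}$ one can find $S\subseteq V(G)$ such that $\mu(S)\le2\lambda$ and every component $D$ of $G-S$ satisfies $\mu(W\cap D)\le9\lambda$.
\end{lemma}

\begin{proof}
For each independent set $I\subseteq W$ and each set $K_i$ from Lemma~\ref{lem:containers}, put
\[
P=W\cap N[I],\qquad Q=W\setminus N[I].
\]
By Proposition~\ref{prop:cut}, find a smallest vertex set $Z$ of $G-K_i$ meeting all paths of that graph from $P\setminus K_i$ to $Q\setminus K_i$. Return $S=K_i\cup Z$ if
\begin{equation}\label{eq:test}
\mu(S)\le2\lambda,\qquad\mu(P)\le9\lambda,\qquad\mu(Q)\le9\lambda .
\end{equation}
No component of $G-S$ meets both $P$ and $Q$, so a returned set is as required. The sets $I$ are the sets $c^{-1}(1)$ for $c\in\Col(W)$. Hence there are at most $n2^{12\lambda}$ trials, and the running time follows from Observation~\ref{obs:mu}(iii).

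It remains to show that some trial succeeds. Take $A,X,B$ from Lemma~\ref{lem:balanced}. Let $I$ be an inclusion-maximal independent subset of $W\cap A$, and choose $i$ with $|X\setminus K_i|\le\lambda/q$. Then $W\cap A\subseteq N[I]\subseteq A\cup X$, and therefore
\[
P\subseteq(W\cap A)\cup X,\qquad Q\subseteq(W\cap B)\cup X.
\]
By Lemma~\ref{lem:count}, both $\mu(P)$ and $\mu(Q)$ are at most $8\lambda+\lambda$. The same inclusions show that $X$ meets every path from $P$ to $Q$. Thus $|Z|\le|X\setminus K_i|\le\lambda/q$, and $\mu(S)\le\mu(K_i)+q|Z|\le2\lambda$, again by Lemma~\ref{lem:count}. So \eqref{eq:test} holds.
\end{proof}

\begin{lemma}\label{lem:decomposition}
In time $2^{\Oh(\lambda)}$ one can find a tree decomposition of $G$ with at most $n$ bags in which every bag $X$ satisfies $\mu(X)\le15\lambda$.
\end{lemma}

\begin{proof}
We describe a recursive procedure. Its input is a nonempty set $C\subseteq V(G)$ with $\mu(N(C))\le12\lambda$. Its output is a tree decomposition of $G[N[C]]$ with at most $|C|$ bags, all satisfying $\mu\le15\lambda$, whose root bag contains $N(C)$. The first call has $C=V(G)$.

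Apply Lemma~\ref{lem:separator} to $W=N(C)$ to get $S$. Pick any $u\in C$ and put $S'=S\cup\{u\}$, so that $\mu(S')\le2\lambda+q\le3\lambda$. The root bag is $X=W\cup(S'\cap C)$, and $\mu(X)\le15\lambda$.

Let $C'$ be a component of $G[C\setminus S']$. Then $N(C')\subseteq X$. If $D$ is the component of $G-S$ containing $C'$, then every neighbor of $C'$ lies in $S$ or in $D$. Hence
\[
N(C')\subseteq S'\cup(W\cap D),\qquad\text{and so}\qquad\mu(N(C'))\le3\lambda+9\lambda=12\lambda .
\]
We recurse on each such $C'$, if there are any, and make the returned roots children of $X$.

The result is a tree decomposition of $G[N[C]]$. Every vertex and every edge of this graph lies inside $X$ or inside some $N[C']$. A vertex of $C'$ occurs only in the subtree built for $C'$. A vertex of $X$ that occurs in that subtree belongs to $N(C')$, and thus to its root bag. Finally, no $C'$ contains $u$, so there are at most $1+\sum_{C'}|C'|\le|C|$ bags. Each bag costs one application of Lemma~\ref{lem:separator}.
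\end{proof}

Lemmas~\ref{lem:decomposition} and~\ref{lem:dp}, with $m=15\lambda$, give the following theorem.

\begin{theorem}\label{thm:main}
On graphs that have a $k$-almost chordal tree decomposition, \WdcS{} is solvable in time $2^{\Oh(\sqrt{kd\log(d+1)})}\cdot n^{\Oh(d)}$, without the decomposition being given.
\end{theorem}

The value of $k$ need not be known either. With any value, the construction either gets stuck in Lemma~\ref{lem:containers} or~\ref{lem:separator}, or returns a valid decomposition with $\mu\le15\lambda$ on all bags, because \eqref{eq:test} is tested explicitly. So one can try $k=1,2,\dots$ in turn.

If $G\in\chordalmke$, apply Proposition~\ref{prop:cliquetree} to a chordal graph obtained from $G$ by adding at most $k$ edges. This shows that $G$ has a $k$-almost chordal tree decomposition, and statement (B) follows.

\begin{corollary}\label{cor:main}
\WdcS{} is solvable on $\chordalmke$ in time $2^{\Oh(\sqrt{kd\log(d+1)})}\cdot n^{\Oh(d)}$.
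\end{corollary}

Taking $d=1$ and $d=2$, and passing to complements of solutions, we obtain the next corollary.

\begin{corollary}\label{cor:is}
\WIS, \textsc{Weighted Vertex Cover}, \textsc{Weighted Bipartite Subgraph} and \textsc{Weighted Odd Cycle Transversal} are solvable on $\chordalmke$ in time $2^{\Oh(\sqrt{k})}\cdot n^{\Oh(1)}$.
\end{corollary}

Every graph has fill-in at most $\binom n2$, so the exponent $\Oh(\sqrt{k})$ for \WIS{} cannot be improved to $o(\sqrt{k})$ unless the Exponential Time Hypothesis fails~\cite{IPZ}.

\section{Conclusion}\label{sec:concl}

A single quantity, the number of partial colorings of a set, controls both the dynamic programming and the construction of the decomposition. We have used it to reprove the main theorem of~\cite{FG}. We have not revisited the other results of that paper, such as those on connectivity constraints, excluded minors and kernels.

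Fomin and Golovach asked whether fill-in can be approximated within a constant factor in time $2^{\Oh(\sqrt{k})}\cdot n^{\Oh(1)}$, and noted that this would give the same running time for \WIS. Corollary~\ref{cor:is} establishes that consequence, but does not answer the approximation question. They also asked whether deciding the existence of a $k$-almost chordal tree decomposition is fixed-parameter tractable. The bags of Lemma~\ref{lem:decomposition} need not be $k$-almost cliques, so our argument does not settle this either.

\end{document}
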